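\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sumc}{\sum_{\mathrm{cycl}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal lower bound for jumps]{The optimal lower bound for the number of jumps of ternary cyclotomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bzd\k{e}ga showed that the coefficients of a ternary cyclotomic polynomial $\Phi_n$ jump up more than $n^{1/3}$ times. We prove that they do so at least $46m-49$ times, where $m$ is the positive root of $m(6m+1)(12m+1)=n$, with equality exactly when these three factors are primes. This replaces the constant $1$ by $23/\sqrt[3]{9}=11.057\ldots$ asymptotically. We also show that all finite limit points of the number of jumps divided by $n^{1/3}$ lie in an explicit discrete set, which they fill if Dickson's conjecture is true.
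\end{abstract}

\maketitle

\section{Introduction}

Let
$$\Phi_n(x)=\prod_{d\mid n}(x^d-1)^{\mu(n/d)}=\sum_{k\in\mathbb Z}a_n(k)x^k$$
be the $n$th cyclotomic polynomial. Both $n$ and $\Phi_n$ are called ternary when $n=pqr$ for distinct odd primes $p$, $q$, $r$. Much work has been devoted to the size of the numbers $a_n(k)$ and to counting the nonzero ones, see for instance \cite{Bzdega-Ternary,Carlitz,Fouvry} and the survey \cite{Sanna}.

By a theorem of Gallot and Moree \cite{GallotMoree}, for ternary $n$ the difference $a_n(k)-a_n(k-1)$ is always $-1$, $0$ or $1$. The values $1$ and $-1$ occur equally often, say $J_n$ times each. Bzd\k{e}ga \cite{Bzdega-Jumps} proved that $J_n>n^{1/3}$. Assuming Schinzel's Hypothesis H, he also showed by means of the triples $(m,6m-1,12m-1)$ that the exponent cannot be increased. Camburu, Ciolan, Luca, Moree and Shparlinski \cite{CCLMS} obtained unconditionally $J_n\le n^{7/8+o(1)}$ for infinitely many ternary $n$, and a general upper bound is given in \cite{Bzdega-Circle}. To our knowledge the lower bound has not been improved.

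Our main result is an exact lower bound, together with all the cases of equality.

\begin{theorem}\label{thm-main}
Let $n$ be ternary and let $m$ be the positive real number such that $m(6m+1)(12m+1)=n$. Then
$$J_n\ge 46m-49.$$
Equality holds if and only if $m$, $6m+1$ and $12m+1$ are primes.
\end{theorem}

For example, there is equality for $m=3$, $5$, $13$ and $23$. In terms of $n^{1/3}$ we get the following bounds, where
$$\kappa=\frac{23}{\sqrt[3]{9}}=11.0572\ldots$$

\begin{corollary}\label{cor-constants}
For every ternary $n$ we have
$$J_n>\kappa n^{1/3}-\frac{317}6\qquad\text{and}\qquad J_n\ge13\Big(\frac n{105}\Big)^{1/3}.$$
In the second bound equality holds exactly for $n=105$.
\end{corollary}

The number $\kappa$ is the first term of a discrete spectrum. By a \emph{type} we mean a system $(d_1,d_2,d_3;e_1,e_2,e_3)$ of positive integers such that $d_1\ge d_2\ge d_3$, one of the $e_i$ is the sum of the other two, and
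$$(d_i,d_j)=(e_i,e_j)=(d_i,e_i)=1\qquad\text{for all }i\ne j.$$
For a given type we put
$$D=d_1d_2d_3,\quad E=e_1e_2e_3,\quad \sigma=2d_2+2d_3-\frac{d_2d_3}{d_1},\quad \lambda=\sigma\sqrt[3]{DE^2}.$$
The type is \emph{admissible} if $2\mid D$ and $3\mid DE$. Let $\Lambda$ be the set of values of $\lambda$ on admissible types.

\begin{theorem}\label{thm-spectrum}
Every finite limit point of the sequence $J_n/n^{1/3}$, with $n$ ternary, belongs to $\Lambda$. Under Dickson's conjecture every element of $\Lambda$ is a limit point. The set $\Lambda$ has finitely many elements below any bound, and the two smallest are $\kappa$ and $47/\sqrt[3]{36}=14.234\ldots$
\end{theorem}

We do not prove that equality occurs infinitely often in Theorem \ref{thm-main}. In fact even the asymptotic sharpness of $\kappa$ is equivalent to an open problem on primes.

\begin{corollary}\label{cor-equivalence}
We have $\liminf J_n/n^{1/3}=\kappa$ if, for $\eps=1$ or for $\eps=-1$, there are infinitely many triples of primes $(m,6m+\eps,12m+\eps)$. Otherwise $\liminf J_n/n^{1/3}\ge47/\sqrt[3]{36}$.
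\end{corollary}

For inclusion-exclusion polynomials with parameters prime to $6$ no conjecture is needed, and the set of finite limit points is exactly $\Lambda$ (Theorem \ref{thm-inex}).

Section 2 fixes the notation. In Section 3 we express $J_{pqr}$ through the numbers of terms of $\Phi_{pq}$, $\Phi_{qr}$, $\Phi_{rp}$ and deduce several inequalities. In Section 4 we show that $J_n>\sqrt n$ unless $(p,q,r)$ is of a special kind, which we call linear. In Section 5 we parametrize linear triples and prove Theorem \ref{thm-main}. Section 6 contains the proof of Theorem \ref{thm-spectrum} and its version for inclusion-exclusion polynomials.

\section{Preliminaries}

Unless we say that they are primes, $p,q,r\ge3$ are arbitrary pairwise coprime odd integers, and $n=pqr$. The quotient
$$Q(x)=\frac{(1-x^{n})(1-x^p)(1-x^q)(1-x^r)}{(1-x^{qr})(1-x^{rp})(1-x^{pq})(1-x)}$$
is a polynomial of degree $(p-1)(q-1)(r-1)$, called an inclusion-exclusion polynomial \cite{Bachman}. For primes it is $\Phi_n$. Let $J=J_{pqr}$ be the number of coefficients of $(1-x)Q(x)$ equal to $1$. The symbol $\sumc$ stands for a sum over the three cyclic shifts of $(p,q,r)$.

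Let $u_{pq}$ be the least positive integer $u$ with $uq\equiv\pm1\pmod p$. We use the same notation for the other pairs.

\begin{lemma}\label{lem-u}
The pair $(u,v)=(u_{pq},u_{qp})$ is the only integer solution of
$$|uq-vp|=1,\qquad 0<u<p/2,\qquad 0<v<q/2.$$
In particular $u_{pq}$ and $u_{qp}$ are coprime and of opposite parity.
\end{lemma}

\begin{proof}
Reducing modulo $p$ and modulo $q$ we see that there is no other solution. Now take $u=u_{pq}\le(p-1)/2$ and write $uq=vp\pm1$. Then $0<vp\le(p-1)q/2+1<pq/2$, so $(u,v)$ is a solution.
\end{proof}

We put
$$\alpha_p=\min\{u_{pq},u_{pr}\},\qquad \theta_{pq}=u_{pq}q+u_{qp}p-2u_{pq}u_{qp},$$
and symmetrically for the other indices. By a result of Carlitz \cite{Carlitz}, for primes $p$ and $q$ the number $\theta_{pq}$ counts the nonzero coefficients of $\Phi_{pq}$. We call the triple $(p,q,r)$ \emph{ordered} if
$$\alpha_q=u_{qr},\qquad\alpha_r=u_{rq},\qquad q<r.$$
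Here $p$ need not be the smallest of the three numbers.

\begin{lemma}\label{lem-order}
Every triple has an ordered permutation.
\end{lemma}

\begin{proof}
For distinct $\ell,\ell'\in\{p,q,r\}$ draw an arrow from $\ell$ to $\ell'$ if $\alpha_\ell=u_{\ell\ell'}$. We need two opposite arrows. If there are none, then there are exactly three arrows and they form a cycle, say $u_{pq}<u_{pr}$, $u_{qr}<u_{qp}$, $u_{rp}<u_{rq}$. By Lemma \ref{lem-u},
$$\sumc\frac1p\le\sumc\frac{u_{pr}-u_{pq}}p=\sumc\Big(\frac{u_{qp}}q-\frac{u_{pq}}p\Big)\le\sumc\frac1{pq},$$
which is absurd.
\end{proof}

From now on the triple is ordered. We abbreviate
$$(a,s)=(u_{pq},u_{qp}),\qquad(a',t)=(u_{pr},u_{rp}),\qquad(b,c)=(u_{qr},u_{rq}),$$
so that $s\ge b$, $t\ge c$ and
\begin{equation}\label{eq-eps}
aq-sp=\eps_1,\qquad a'r-tp=\eps_2,\qquad br-cq=\eps_3,
\end{equation}
with $\eps_i=\pm1$. Finally, let
$$\alpha=\min\{a,a'\},\qquad\beta=\max\{a,a'\},\qquad\nu=bc,\qquad M=\nu\beta.$$
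From $cq\ge b(q+2)-1$ we get $b<c$. Note also that $\nu$ is even and $b+c\le\nu+1$.

\section{A formula for $J_{pqr}$}

A formula for $J$ was derived in \cite{Bzdega-Jumps} from a classification of the jumping coefficients. We need a more compact one, and we prove it directly. The reduction modulo $1-x^n$ used below is the method of Lam and Leung \cite{LamLeung} for $\Phi_{pq}$. Liu \cite{Liu} described the coefficients of $(1-x)\Phi_{pqr}$ in a similar way, and jumps were counted through a sum of squares in \cite{Bzdega-Circle}.

\begin{theorem}\label{thm-formula}
We have
$$J_{pqr}=\sumc\alpha_p\theta_{qr}-\sumc\alpha_p\alpha_qr.$$
\end{theorem}

\begin{proof}
Put $X_p=x^{qr}$, $\xi_p=1-X_p$,
$$G_p=\sum_{0\le i<p}X_p^i,\qquad G_{pq}=\sum_{0\le i<u_{pq}}X_p^i,\qquad U_p=\xi_pG_{pq}G_{pr},$$
and symmetrically for the other indices. By Lemma \ref{lem-u}, the polynomial
$$\xi_qG_{qp}-\xi_pG_{pq}=X_p^{u_{pq}}-X_q^{u_{qp}}$$
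equals $1-x^r$ up to a sign and a power of $x$. Thus, up to a sign and a power of $x$, the polynomial $(1-x)Q(x)$ equals
$$F=\frac{1-x^n}{\xi_p\xi_q\xi_r}(\xi_qG_{qp}-\xi_pG_{pq})(\xi_rG_{rq}-\xi_qG_{qr})(\xi_pG_{pr}-\xi_rG_{rp}).$$
Expand the three brackets. Two of the eight terms are divisible by $\xi_p\xi_q\xi_r$, and they contribute multiples of $1-x^n$. Since $1-x^n=\xi_pG_p=\xi_qG_q=\xi_rG_r$, the other six give
$$F\equiv\sumc U_p\,(G_{qr}G_r-G_qG_{rq})\pmod{1-x^n}.$$

Write $U_p(i)$ and $G_{pq}(i)$ for the coefficients of $X_p^i$. We have
$$U_p=\big(1-X_p^{\max\{u_{pq},u_{pr}\}}\big)\sum_{0\le i<\alpha_p}X_p^i,$$
which has degree less than $p$ in $X_p$. Hence
\begin{itemize}
\item $U_p(i)=1$ for $\alpha_p$ values of $i$, and for these $G_{pq}(i)=G_{pr}(i)=1$;
\item $U_p(i)=-1$ for $\alpha_p$ values of $i$, and for these $G_{pq}(i)=G_{pr}(i)=0$;
\item $U_p(i)=0$ for all other $i$.
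\end{itemize}
The monomials $X_p^iX_q^jX_r^k$ with $0\le i<p$, $0\le j<q$, $0\le k<r$ represent each power of $x$ modulo $1-x^n$ once, and $\deg(1-x)Q<n$. So the coefficients of $(1-x)Q$ are, up to order and a common sign, the numbers $T_p+T_q+T_r$, where
\begin{align*}
T_p&=U_p(i)\big(G_{qr}(j)-G_{rq}(k)\big),\\
T_q&=U_q(j)\big(G_{rp}(k)-G_{pr}(i)\big),\\
T_r&=U_r(k)\big(G_{pq}(i)-G_{qp}(j)\big).
\end{align*}
If $T_pT_q\ne0$, then the list above shows that $T_p=U_p(i)U_q(j)=-T_q$. The same holds for the other two pairs, so $|T_p+T_q+T_r|\le1$. This recovers the theorem of Gallot and Moree. As the coefficients of $(1-x)Q$ add up to zero, we obtain
$$2J=\sum_{i,j,k}(T_p+T_q+T_r)^2.$$
There are $\theta_{qr}$ pairs $(j,k)$ with $G_{qr}(j)\ne G_{rq}(k)$, so $\sum T_p^2=2\alpha_p\theta_{qr}$. Moreover, because $\sum_iU_p(i)=\sum_jU_q(j)=0$, we have
$$\sum_{i,j,k}T_pT_q=-r\sum_iU_p(i)G_{pr}(i)\sum_jU_q(j)G_{qr}(j)=-\alpha_p\alpha_qr.$$
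Adding the cyclic shifts of these identities completes the proof.
\end{proof}

Table \ref{tab-small} lists the values of $J_n$ which we will need. They are computed from Theorem \ref{thm-formula}. For instance, for $n=3\cdot5\cdot7$ we have $(\alpha_3,\alpha_5,\alpha_7)=(1,2,2)$ and $J=(17+2\cdot9+2\cdot7)-(14+12+10)=13$.

\begin{table}[ht]
\caption{Some values of $J_n$}\label{tab-small}
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$n$&$J_n$&$\lceil\kappa n^{1/3}\rceil-52$&$n$&$J_n$&$\lceil\kappa n^{1/3}\rceil-52$\\ \hline
$3\cdot5\cdot7$&13&1&$5\cdot7\cdot13$&47&34\\
$3\cdot5\cdot11$&19&9&$3\cdot11\cdot23$&51&49\\
$3\cdot5\cdot13$&23&13&$7\cdot11\cdot13$&99&59\\
$3\cdot7\cdot11$&27&16&$5\cdot11\cdot23$&75&68\\
$3\cdot5\cdot17$&29&19&$7\cdot13\cdot17$&127&76\\
$3\cdot7\cdot13$&25&20&$7\cdot11\cdot23$&119&82\\
$3\cdot5\cdot19$&33&21&$11\cdot17\cdot23$&177&128\\
$5\cdot7\cdot11$&43&29&&&\\ \hline
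\end{tabular}
\end{center}
\end{table}

For an ordered triple we have $\theta_{qr}=br+cq-2\nu$, so the formula becomes
\begin{equation}\label{eq-J}
J=c\,\theta_{pq}+b\,\theta_{pr}-\nu(p+2\alpha).
\end{equation}
With $g(v)=v(1-v/p)$, it follows from \eqref{eq-eps} that
\begin{equation}\label{eq-theta}
\theta_{pq}=aq+s(p-2a)=2s(p-a)+\eps_1=2q\,g(a)-\eps_1\Big(1-\frac{2a}p\Big).
\end{equation}
The same holds for $\theta_{pr}$, with $a',t,r,\eps_2$ in place of $a,s,q,\eps_1$.

As an example, take an even $d\ge2$ and $\eps=\pm1$. The triple $(p,dp+\eps,2dp+\eps)$ is ordered, with $(a,s)=(1,d)$, $(a',t)=(1,2d)$ and $(b,c)=(1,2)$. For this triple
\begin{equation}\label{eq-family}
J=(8d-2)p-8d-4+3\eps.
\end{equation}
The case $\eps=-1$ is the family considered in \cite{Bzdega-Jumps}.

We now estimate $J$ separately for $q<4b$ and for $q>4b$.

\begin{lemma}\label{lem-dense}
If $q<4b$, then $J\ge\frac34(n^{1/3}-1)^2$. Consequently $J>\sqrt n$ and $J>\kappa n^{1/3}-52$.
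\end{lemma}

\begin{proof}
We have $b(r-4c)=c(q-4b)+\eps_3<0$, so $r<4c$. Next,
$$4aq\ge4bp-4\ge(q+1)p-4\ge pq-1,$$
hence $4a\ge p$, and similarly $4a'\ge p$. Therefore $(\alpha_p/p,\alpha_q/q,\alpha_r/r)$ lies in the box $\prod_{\ell\in\{p,q,r\}}\big[\frac14,\frac{\ell-1}{2\ell}\big]$.

The expression defining $\theta_{qr}$ increases with $u_{qr}<q/2$ and $u_{rq}<r/2$, so $\theta_{qr}\ge\alpha_qr+\alpha_rq-2\alpha_q\alpha_r$. Theorem \ref{thm-formula} then gives the inequality
$$J\ge\sumc\alpha_p\alpha_q(r-2\alpha_r)=nH\Big(\frac{\alpha_p}p,\frac{\alpha_q}q,\frac{\alpha_r}r\Big)$$
from \cite{Bzdega-Jumps}, where $H(v_1,v_2,v_3)=v_1v_2+v_2v_3+v_3v_1-6v_1v_2v_3$.

As $H$ is affine in each variable, its minimum on the box is attained at a vertex. At the points of $\{\frac14,\frac12\}^3$ other than $(\frac12,\frac12,\frac12)$ the value of $H$ is $\frac3{32}$ or $\frac18$. So $H\ge\frac3{32}$ at each vertex of the box which has a coordinate $\frac14$. At the remaining vertex
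$$4nH=\sumc(p-1)(q-1)=pq+(p+q)(r-2)-2r+3.$$
This decreases when two unequal variables are replaced by their geometric mean. Its minimum over real $p,q,r\ge3$ with product $n$ is thus $3(y-1)^2$, where $y=n^{1/3}$. We conclude that
$$J\ge\min\Big\{\frac3{32}y^3,\ \frac34(y-1)^2\Big\}.$$
Since $y^3-8(y-1)^2=(y-2)(y^2-6y+4)$, the second term is the smaller one for $n\ge165$. The only other possibility is $n=105$, and then $J=13>\frac34(y-1)^2$.

Finally, $\frac34(y-1)^2>y^{3/2}$ for $y\ge105^{1/3}$, and the quadratic $\frac34(y-1)^2-\kappa y+52$ has discriminant $(\kappa+\frac32)^2-\frac{633}4<0$.
\end{proof}

In the other case we use the notation
$$w=\min\{br,cq\},\qquad\nu^*=\frac{\nu w}{w+1},\qquad z=\frac\beta p<\frac12.$$
Then $\{br,cq\}=\{w,w+1\}$ and $n=pw^2/\nu^*$.

\begin{lemma}\label{lem-sparse}
If $q>4b$, then $w\ge4\nu+c-1$, $\nu^*>\nu-\frac14\ge\frac78\nu$, and
\begin{align}
J&>2w\big(g(\alpha)+g(\beta)\big)-\nu(p+2\alpha)-b-c,\label{eq-first}\\
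J^2/n&>4\nu^*\beta\,z(1-z)^2,\label{eq-second}\\
J^3/n&>8(\nu^*\beta)^2(1-z)^4\,s/b.\label{eq-third}
\end{align}
\end{lemma}

\begin{proof}
The first two claims follow from $w+1\ge cq\ge c(4b+1)$. By \eqref{eq-theta},
$$c\,\theta_{pq}>2cq\,g(a)-c,\qquad b\,\theta_{pr}>2br\,g(a')-b,$$
which gives \eqref{eq-first}. Since $s\ge b$ and $t\ge c$, we also get from \eqref{eq-theta}
$$c\,\theta_{pq}\ge\nu(p+2a)+a(cq-4\nu),\qquad b\,\theta_{pr}\ge\nu(p+2a')+a'(br-4\nu).$$
In \eqref{eq-J} we apply the former kind of bound to the term corresponding to $\beta$, and the latter kind to the other term. With $\{w_1,w_2\}=\{w,w+1\}$, and since $2g(\beta)>1$, this yields
$$J>2w_1g(\beta)-c+w_2-4\nu\ge2w\,g(\beta)+(w+1-4\nu-c)\ge2w\beta(1-z).$$
Squaring, we obtain \eqref{eq-second}. Cubing, we obtain $J^3/n>8\nu^*\beta^3(1-z)^3w/p$. Now $\beta(w+1)\ge acq\ge cs(p-1)\ge csp(1-z)$, that is, $\beta w/p\ge\nu^*(1-z)s/b$. This proves \eqref{eq-third}.
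\end{proof}

\section{Nonlinear triples}

We call the triple \emph{linear} if the integer
$$\Delta=u_{pq}u_{qr}u_{rp}-u_{pr}u_{rq}u_{qp}=abt-a'cs$$
vanishes. From \eqref{eq-eps} we get $\Delta p=aa'\eps_3-ab\eps_2+a'c\eps_1$, so
\begin{equation}\label{eq-Delta}
|\Delta|\,p\le aa'+ab+a'c.
\end{equation}
For a nonlinear triple this bounds $p$, and we obtain many more than $n^{1/3}$ jumps.

\begin{proposition}\label{prop-nonlinear}
If the triple is not linear, then $J>\sqrt n$. If in addition $p$, $q$, $r$ are primes and $q>4b$, then $J>2\sqrt n$ or $n$ appears in Table \ref{tab-small}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-dense} we may assume that $q>4b$.

\medskip\noindent\emph{Case 1: $\beta=1$.} Here $s$, $t$ and $\Delta$ are even, so \eqref{eq-Delta} gives $2p\le1+b+c\le\nu+2$. By \eqref{eq-second},
$$\frac{J^2}n>\frac{4\nu^*(p-1)^2}{p^3}>\frac{(4\nu-1)(p-1)^2}{p^3}\ge\Big(8-\frac9p\Big)\Big(1-\frac1p\Big)^2>1.$$
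These bounds give $J^2>4n$ if $p\ge7$, if $p=5$ and $\nu\ge10$, and if $p=3$ and $\nu\ge8$. If $p=5$ and $\nu=8$, then $c=8$ and $q=5s\pm1\ge9$. So $\nu^*\ge71/9$ and again $J^2>4n$.

Let $p=3$ and $\nu\in\{4,6\}$. By \eqref{eq-J} and \eqref{eq-theta},
$$J\ge\frac{4(2w+1)-b-c}3-5\nu\ge\frac{8w+3-16\nu}3.$$
This exceeds $(2w+1)\sqrt{3/\nu}>2\sqrt n$ if $\nu=6$ and $w\ge26$, or if $\nu=4$ and $w\ge27$. For $\nu=6$ the condition holds by Lemma \ref{lem-sparse}. For $\nu=4$ we have $r=4q\pm1$, and it fails only for $n=3\cdot5\cdot19$.

\medskip\noindent\emph{Case 2: $\beta\ge2$.} If $a\ne a'$, then \eqref{eq-Delta} gives $p\le\beta(\beta-1)+(\beta-1)b+\beta c$. If $a=a'$, then $\beta\mid\Delta$ and we get $p\le\beta+b+c$. In both situations
\begin{equation}\label{eq-p}
p<\beta(\beta+\nu).
\end{equation}
As $(\beta-2)(\nu-2)\ge0$, we have $\beta+\nu\le(M+4)/2$, so $2/(M+4)<z<1/2$. The function $z(1-z)^2$ first increases and then decreases on $[0,1]$. Hence \eqref{eq-second} implies
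$$\frac{J^2}n>\min\Big\{\frac{7M}{16},\ \frac{7M(M+2)^2}{(M+4)^3}\Big\}.$$
The right-hand side increases with $M$. It exceeds $1$ for $M=4$ and exceeds $4$ for $M=12$. This completes the proof of the first assertion. For the second one, two subcases remain.

Let $\nu=4$ and $\beta=2$, so that $p\in\{5,7,11\}$. For $p=5$ and $p=7$, inequality \eqref{eq-second} gives $J^2/n>30z(1-z)^2>4$. Let $p=11$. Then $a=a'$ is excluded by $\beta+b+c=7$, and $(a,a')=(2,1)$ is excluded by \eqref{eq-Delta}. So $a=1$, $q\ge21$ and $w\ge83$. Now \eqref{eq-first} gives $J>\frac{56}{11}w-57>4w$, whence $J^2/n>16\nu^*/11>4$.

Let $\nu=2$ and $2\le\beta\le5$, so that $r=2q\pm1$ and $5\le p\le31$. Suppose first that $q\ge19$, which gives $w\ge37$. The concave function $2wg(v)-4v$ attains its minimum on $[1,p/2]$ at $v=1$, because its value at $p/2$ is $(w-4)p/2>2w-4$. By \eqref{eq-first} and \eqref{eq-p},
$$\frac Jw>h_p:=2g(\beta_p)+2g(1)-\frac{2p+7}{37},$$
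where $\beta_p$ is the least positive integer with $\beta_p(\beta_p+2)>p$. We have
$$\begin{array}{c|ccccccccc}
p&5&7&11&13&17&19&23&29&31\\ \hline
\beta_p&2&2&3&3&4&4&4&5&5\\
h_p>&3.5&4&5.3&5.5&6.8&6.9&7&8.4&8.4
\end{array}$$
In each column $h_p^2>2.1p$, so $J^2/n>\nu^*h_p^2/p>\frac{37}{19}\cdot2.1>4$.

If $q<19$, then $(q,r)$ is $(5,11)$, $(7,13)$ or $(11,23)$. Let $P_\ell$ be the set of primes greater than $3$ which divide one of the numbers $j\ell\pm1$ with $1\le j\le5$. Then $p\in P_q\cap P_r$, and
\begin{gather*}
P_5=\{7,11,13,19\},\qquad P_7=\{5,11,13,17,29\},\\
P_{11}=\{5,7,17,23,43\},\qquad P_{13}=\{5,7,11,17,19,53\},\\
P_{23}=\{5,7,11,13,17,19,29,31,47\}.
\end{gather*}
So $p=7$, $p\in\{5,11,17\}$ or $p\in\{5,7,17\}$, respectively. All seven values of $n$ appear in Table \ref{tab-small}.
\end{proof}

\section{Linear triples and the lower bound}

\begin{lemma}\label{lem-linear}
For a linear triple there are positive integers $d_\ell$, $e_\ell$, where $\ell\in\{p,q,r\}$, such that
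\begin{equation}\label{eq-de}
u_{\ell\ell'}=e_\ell d_{\ell'}\qquad\text{for all }\ell\ne\ell'.
\end{equation}
They form a type if we write $1$ for the index $p$, and $2,3$ for $q,r$ in a suitable order. Moreover, $2\mid D$ and $3\mid DEn$.
\end{lemma}

\begin{proof}
Let $(A_p,A_q,A_r)$ be the primitive vector of positive integers proportional to $(1,s/a,t/a')$. Since $\Delta=0$, we have $A_\ell/A_{\ell'}=u_{\ell\ell'}/u_{\ell'\ell}$ for all pairs. The numbers
$$d_p=(A_q,A_r),\qquad d_q=(A_r,A_p),\qquad d_r=(A_p,A_q)$$
are pairwise coprime, so $A_p=e_pd_qd_r$ with an integer $e_p$, and symmetrically. The fraction $u_{pq}/u_{qp}$ is reduced, hence $u_{pq}=A_p/d_r=e_pd_q$. This proves \eqref{eq-de}. The coprimality of $u_{\ell\ell'}$ and $u_{\ell'\ell}$ gives all the coprimality conditions of a type. The inequalities $s\ge b$ and $t\ge c$ say that $d_p\ge d_r$ and $d_p\ge d_q$.

By Lemma \ref{lem-u}, any two of the three vectors $(e_\ell,\ell d_\ell)$ have determinant $\pm1$. Their coordinates are positive, so one of the vectors is the sum of the other two. Thus we have a type. Looking at the second coordinates modulo $2$, we see that $2\mid D$. If $3\nmid DEn$, then none of the six coordinates is divisible by $3$. This forces the two summands to be congruent modulo $3$, which is impossible for vectors with determinant $\pm1$.
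\end{proof}

Whenever \eqref{eq-de} holds, we put
$$\tau=\frac{d_pp}{e_p},\qquad\rho=2d_1(d_2^2+d_3^2)+2d_2d_3^2.$$
Then $\alpha=e_pd_3$, $\beta=e_pd_2$ and $M=Ed_2^2d_3$. By \eqref{eq-J} and \eqref{eq-theta},
$$J=2cs(p-a)+2bt(p-a')-\nu(p+2\alpha)+c\eps_1+b\eps_2.$$
Substituting \eqref{eq-de} here and in \eqref{eq-eps}, we obtain
\begin{gather}
J=E(\sigma\tau-\rho)+c\eps_1+b\eps_2,\label{eq-Jlin}\\
p=\frac{e_p}{d_p}\tau,\qquad q=\frac{e_q}{d_q}\Big(\tau+\frac{\eps_1}{e_pe_q}\Big),\qquad r=\frac{e_r}{d_r}\Big(\tau+\frac{\eps_2}{e_pe_r}\Big).\label{eq-pqr}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have $\kappa n^{1/3}=46(n/72)^{1/3}$ and $n/72=m^3+\frac14m^2+\frac1{72}m$. As $m>1$, this last number lies strictly between $(m+\frac3{46})^3$ and $(m+\frac1{12})^3$. Therefore
\begin{equation}\label{eq-m}
\kappa n^{1/3}-\frac{317}6<46m-49<\kappa n^{1/3}-52.
\end{equation}
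For the triple $(p,6p+1,12p+1)$ formula \eqref{eq-family} gives $J=46p-49$. So it suffices to show that every other ordered triple of primes satisfies
\begin{equation}\label{eq-goal}
J>\kappa n^{1/3}-52.
\end{equation}

This is true for the numbers in Table \ref{tab-small}. It is also true if $J\ge2\sqrt n$, because $\sqrt n+\sqrt n+52\ge3(52n)^{1/3}>\kappa n^{1/3}$. By Lemma \ref{lem-dense} and Proposition \ref{prop-nonlinear}, we may therefore assume that the triple is linear, $q>4b$ and $J<2\sqrt n$. Write $d=d_1$. Since $D$ is even, we have $d>d_2$. The possible values of $E$ are $2,6,12,20,\ldots$, so there are three cases.

\medskip\noindent\emph{Case 1: $M\ge18$.} Here $\nu^*\beta>63/4$, and \eqref{eq-second} gives $z(1-z)^2<4/63$. This inequality fails at $z=0.075$ and at $z=1/2$, hence also between these points. So $z<0.075$, and by \eqref{eq-third}
$$J^3/n>8\cdot(63/4)^2\cdot0.925^4>1452>\kappa^3.$$

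\medskip\noindent\emph{Case 2: $(E,d_2,d_3)$ is $(6,1,1)$, $(12,1,1)$ or $(2,2,1)$.} We have $\frac1{e_pe_q}+\frac1{e_pe_r}\le\frac32$, so \eqref{eq-pqr} and the inequality of means give $n^{1/3}\le(E/D)^{1/3}(\tau+\frac12)$. By \eqref{eq-Jlin},
$$J-\kappa n^{1/3}\ge E(\sigma\tau-\rho)-b-c-\kappa(E/D)^{1/3}\big(\tau+\tfrac12\big).$$
The coefficient of $\tau$ is positive: in the three subcases $E\sigma$ is at least $21$, $42$, $10$, while $\kappa(E/D)^{1/3}$ is less than $16$, $21$, $8$. From $p\ge2\beta+1$ we get $\tau\ge d(2d_2+1/e_p)$, where $e_p$ is at most $3$, $4$, $2$, respectively. We substitute this bound, using $\frac12\le\frac d4$ in the first two subcases and $\frac12\le\frac d6$ in the third. The results are as follows.
$$\begin{array}{c|c|c|c|c|c}
(E,d_2,d_3)&\sigma&\rho&\tau\ge&b+c\le&J-\kappa n^{1/3}\ge\\ \hline
(6,1,1)&4-1/d&4d+2&7d/3&5&32d-31-52d^{2/3}\\
(12,1,1)&4-1/d&4d+2&9d/4&7&60d-58-64d^{2/3}\\
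(2,2,1)&6-2/d&10d+4&9d/2&5&34d-31-52d^{2/3}
\end{array}$$
The functions in the last column increase for $d\ge2$ and exceed $-50$ at $d=2$. Thus \eqref{eq-goal} holds.

\medskip\noindent\emph{Case 3: $(E,d_2,d_3)=(2,1,1)$.} Now $d$ is even, and $b<c$ forces $(e_p,e_q,e_r)=(1,1,2)$. So $q=dp+\eps_1$ and $r=2dp+\eps_2$. As $r-2q=\pm1$, we have $\eps_1=\eps_2=\eps$, and the triple is the one in \eqref{eq-family}. The inequality of means gives
$$\kappa n^{1/3}=46\Big(p\cdot\frac q6\cdot\frac r{12}\Big)^{1/3}\le\frac{46}3\Big(p+\frac{dp}3+\frac\eps4\Big),$$
and therefore
$$J+52-\kappa n^{1/3}\ge(d-6)\Big(\frac{26}9p-8\Big)-\frac56\eps.$$
This is positive if $d\ge8$, and also if $d=6$ and $\eps=-1$. The case $d=6$, $\eps=1$ has been excluded. If $d\in\{2,4\}$, then $3\mid n$ by Lemma \ref{lem-linear}, so $p=3$. The triple is then $(3,5,11)$, $(3,7,13)$ or $(3,11,23)$, and it appears in Table \ref{tab-small}.
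\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-constants}]
The first bound follows from Theorem \ref{thm-main} and \eqref{eq-m}. For $n\ge273$ it implies the second one, with strict inequality. The ternary numbers below $273$ are the first five in Table \ref{tab-small}, and for them the claim is read off directly.
\end{proof}

\section{Polynomials with few jumps}

Dickson's conjecture states that integral linear polynomials with positive leading coefficients are simultaneously prime infinitely often, provided that no prime divides all values of their product.

\begin{proof}[Proof of Theorem \ref{thm-spectrum}]
Suppose that $J\le Cn^{1/3}$ and $n>C^6$. Then $J<\sqrt n$, so $q>4b$ by Lemma \ref{lem-dense}, and the triple is linear by Proposition \ref{prop-nonlinear}. From \eqref{eq-third} and $M\ge b$ we get
$$C^3>\frac{49}{128}Ms\ge\frac{49}{128}DE.$$
Hence only finitely many types can occur. If $n\to\infty$ along triples of a fixed type, then \eqref{eq-pqr} shows that $\tau$, $p$, $q$, $r$ all tend to infinity and $n\sim E\tau^3/D$. By \eqref{eq-Jlin}, $J/n^{1/3}\to\lambda$. Eventually $3\nmid n$, so the type is admissible by Lemma \ref{lem-linear}. This proves the first assertion.

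Conversely, take an admissible type. Let $e_k=e_i+e_j$, choose integers $f_i,f_j$ with $e_if_j-e_jf_i=1$, and put $f_k=f_i+f_j$. By the Chinese remainder theorem there is an $h_0$ such that the three polynomials
$$L_i(h)=\frac{e_i(h_0+Dh)+f_i}{d_i}\qquad(i=1,2,3)$$
have integer coefficients. For all $i\ne j$ they satisfy
\begin{equation}\label{eq-L}
e_id_jL_j(h)-e_jd_iL_i(h)=\pm1.
\end{equation}
So their values are pairwise coprime, and $L_i(h)$ is prime to its leading coefficient $e_iD/d_i$. Two of the leading coefficients are even and at least one is divisible by $3$. Thus $L_1L_2L_3$ has at most one root modulo $2$, at most two modulo $3$, and at most three modulo any other prime. Dickson's conjecture gives infinitely many $h$ for which all three values are prime.

For large $h$ with odd values, \eqref{eq-L} and Lemma \ref{lem-u} show that these values satisfy \eqref{eq-de} with the given type. They form an ordered triple with $p=L_1(h)$. As above, $J/n^{1/3}\to\lambda$.

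It remains to study $\Lambda$. Since $\sigma\ge2d_2+d_3\ge3$, only finitely many types have $\lambda$ below a given bound. If $d_2\ge2$, then $D\ge6$ and $\lambda\ge5\sqrt[3]{24}>14.4$. If $d_2=1$, then $d_1$ is even and $\lambda=(4-1/d_1)\sqrt[3]{d_1E^2}$, which increases with $d_1$ and $E$. For $E\ge6$ this is at least $\frac72\sqrt[3]{72}>14.5$. For $E=2$ we need $6\mid d_1$, and the choices $d_1=6$ and $d_1=12$ give $\kappa$ and $47/\sqrt[3]{36}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-equivalence}]
The first claim follows from \eqref{eq-family} and Corollary \ref{cor-constants}. If the lower limit is less than $47/\sqrt[3]{36}$, then the proof above yields infinitely many linear triples of primes with $(d_1,d_2,d_3)=(6,1,1)$ and $E=2$. We saw in Case 3 of the proof of Theorem \ref{thm-main} that these have the form $(m,6m+\eps,12m+\eps)$.
\end{proof}

When primality is weakened to coprimality with $6$, the sharpness statements become unconditional.

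\begin{theorem}\label{thm-inex}
Let $(p,q,r)$ run over the triples of pairwise coprime integers greater than $1$ and prime to $6$. Then the set of finite limit points of $J/n^{1/3}$ is exactly $\Lambda$. The bound $J\ge46m-49$ of Theorem \ref{thm-main} holds for all but finitely many of these triples, and it is an equality for infinitely many.
\end{theorem}

\begin{proof}
In the first part of the proof of Theorem \ref{thm-spectrum}, primality served only to ensure that $3\nmid n$. In the second part, $L_1(h)L_2(h)L_3(h)$ is prime to $6$ for all $h$ in a suitable residue class modulo $6$. This proves the first claim.

By \eqref{eq-m}, a triple violating the bound has $J<\kappa n^{1/3}$. If there were infinitely many, then infinitely many would share an admissible type with $\lambda\le\kappa$, and so have the form $(p,6p+\eps,12p+\eps)$. For $\eps=-1$ such a triple satisfies \eqref{eq-goal}, by the computation in Case 3 of the proof of Theorem \ref{thm-main}. For $\eps=1$ it gives equality by \eqref{eq-family}. This is a contradiction. The triples with $\eps=1$, where $p>1$ is any integer prime to $6$, also prove the last claim.
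\end{proof}

\end{document}
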